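\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pa}{\partial}

\title{Locating the blow-up point of a complex valued heat equation\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harada showed that, for a type I solution of $z_t=z_{xx}+z^2$ whose imaginary part has a single zero,
this zero converges at the blow-up time and its limit is the only possible blow-up point.
We give a short proof which uses only the maximum principle and the heat kernel.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
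\begin{equation}\label{eq}
 z_t=z_{xx}+z^2,\qquad x\in\R,\ t>0,
\end{equation}
with a bounded continuous initial value $z_0=a_0+ib_0$.
The real and imaginary parts of $z=a+ib$ solve
\[
 a_t=a_{xx}+a^2-b^2,\qquad b_t=b_{xx}+2ab.
\]
The equation is related to the viscous Constantin--Lax--Majda model \cite{CLM,Schochet},
and for $b\equiv0$ it is Fujita's equation \cite{Fujita}.
Let $[0,T)$ be the maximal interval of existence.
The solution is smooth for $t>0$, and is bounded and continuous on $\R\times[0,T']$ for every $T'<T$.
If $T<\infty$, we say that $z$ {\it blows up} at time $T$.
In that case $x_0\in\R$ is a {\it blow-up point} if $z$ is unbounded in every neighborhood of $(x_0,T)$,
and these points form the {\it blow-up set}.

The solutions that do not depend on $x$ are $z(t)=z_0/(1-tz_0)$.
If $b_0\ne0$, such a solution moves along a circle $|z|^2=Rb$ and therefore stays bounded.
Guo, Ninomiya, Shimojo and Yanagida combined this fact with the theory of convex invariant sets
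\cite{Weinberger} to obtain the following result.

\begin{thm}[\cite{Guo}]\label{thmG}
If $a_0<Ab_0$ on $\R$ for some $A\in\R$, then $T=\infty$ and $z(\cdot,t)\to0$ uniformly as $t\to\infty$.
\end{thm}

Non-real solutions that do blow up were constructed in \cite{Guo,NZ,Duong}.
Harada \cite{Harada} related the blow-up set to the zeros of $b$ under the type I condition:
$T<\infty$ and, for some $M>0$,
\begin{equation}\label{typeI}
 2|z(x,t)|\le\frac{M}{T-t}\qquad\text{for } x\in\R,\ 0\le t<T.
\end{equation}
The purpose of this paper is to give a simple proof of his two theorems.
The first is local.

\begin{thm}[{\cite[Theorem 1.3]{Harada}}]\label{thmL}
Let $z$ be a solution of \eqref{eq} satisfying \eqref{typeI}.
If $b>0$, or $b<0$, throughout a neighborhood of $(x_0,T)$ in $\R\times(0,T)$,
then $x_0$ is not a blow-up point.
\end{thm}

The second is the main result.

\begin{thm}[{\cite[Theorem 1.4]{Harada}}]\label{thmM}
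Let $z$ be a solution of \eqref{eq} satisfying \eqref{typeI}, and let $b_0$ have exactly one zero.
If $b_0$ changes sign, then $b(\cdot,t)$ has exactly one zero $\gamma(t)$ for each $t\in[0,T)$,
the function $\gamma$ extends to a continuous function $[0,T]\to\R$,
and every blow-up point is equal to $\gamma(T)$.
If $b_0$ does not change sign, then $b$ has no zero for $t>0$ and there is no blow-up point.
\end{thm}

Thus the blow-up set is $\{\gamma(T)\}$ whenever it is nonempty.
We do not assume that it is nonempty, and indeed the solution may blow up only at space infinity
(Remark \ref{remE}).

The proof in \cite{Harada} passes to limits of rescaled solutions.
It then uses the classification of blow-up profiles for the real equation \cite{HV},
a spectral analysis modeled on \cite{FK}, backward uniqueness,
and lower bounds for solutions of differential inequalities.
We replace these tools by two observations.

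First, $|z|^2$ is a subsolution of the linear equation satisfied by $b$.
This is a scalar form of the invariance of the discs $|z|^2\le Rb$, which was used in \cite{Guo} and \cite{Stuke}.
One explicit barrier localizes it: a very weak lower bound for $|b|$ on an interval, at a single time,
keeps $z$ bounded and $b$ nonzero at the midpoint up to time $T$ (Lemma \ref{lemK}).
This takes the place of the smallness criterion in \cite[Lemma 2.1]{Harada},
which is of the kind introduced by Giga and Kohn \cite{GK}.

Second, the required lower bound on both sides of $\gamma(t)$ follows from the maximum principle for a
$2\times2$ determinant of solutions.
Such determinants go back to Karlin and McGregor \cite{KM}.
The same determinant shows that the zero is unique, so the zero number theory of \cite{Matano,Angenent} is not needed.
No result of \cite{Guo} or \cite{Harada} is used below.

\section{Preliminary}

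From now on $z$ is a solution of \eqref{eq} satisfying \eqref{typeI}.
Since $\bar z$ is such a solution too, we are free to reverse the sign of $b$.

\subsection{The linear operator}

We use the maximum principle in the following standard form \cite[Chapter 3]{PW}.
Let $\Omega\subset\R^d$ be open, possibly unbounded,
and let $w$ be continuous and bounded from below on $\overline\Omega\times[t_1,t_2]$.
Suppose that $w_t\ge\Delta w+Vw$ classically in $\Omega\times(t_1,t_2]$ with $V$ bounded,
and that $w\ge0$ on the parabolic boundary. Then $w\ge0$.
If $\Omega$ is connected and $w$ vanishes at a point of $\Omega\times\{t_2\}$, then $w\equiv0$
(the strong maximum principle).
We always apply this with $t_2<T$, so that $a$ is bounded, and then let $t_2\to T$.

Put $\LL=\pa_t-\pa_x^2-2a$.
Since $\mathrm{Re}(\bar z z^2)=a|z|^2$, equation \eqref{eq} gives
\begin{equation}\label{id}
 \LL b=0,\qquad \LL\bigl(|z|^2\bigr)=-2|z_x|^2\le0.
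\end{equation}
We also put
\[
 \theta(t)=\Bigl(1-\frac tT\Bigr)^{M},\qquad m(t)=\exp\bigl(-(T-t)^{-1/4}\bigr).
\]
As $t\to T$, the function $m$ tends to zero faster than any power of $\theta$.
By \eqref{typeI} we have $|2a|\le-\theta'/\theta$. Hence
\begin{equation}\label{heat}
 \LL(\theta h)\le0\le\LL(h/\theta)\qquad\text{whenever } h\ge0 \text{ and } h_t=h_{xx}.
\end{equation}

\subsection{A criterion for boundedness}

\begin{lem}\label{lemB}
There is $\epsilon\in(0,1)$, depending only on $M$, such that for every $\xi\in\R$ the function
\[
 \phi(x,t)=(T-t)^{M+1}\Bigl(1-\epsilon\cosh\frac{x-\xi}{\sqrt{T-t}}\Bigr)
\]
satisfies $\LL\phi\le0$ in $\R\times(0,T)$.
\end{lem}

\begin{proof}
Write $y=(x-\xi)/\sqrt{T-t}$. By \eqref{typeI},
\begin{align*}
 (T-t)^{-M}\LL\phi
 &\le-(M+1)(1-\epsilon\cosh y)-\frac{\epsilon y}{2}\sinh y+\epsilon\cosh y+M(1+\epsilon\cosh y)\\
 &=-1+\epsilon\Bigl[(2M+2)\cosh y-\frac y2\sinh y\Bigr].
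\end{align*}
The expression in brackets is bounded from above on $\R$, so it suffices to take $\epsilon$ small.
\end{proof}

\begin{lem}\label{lemK}
For every $\delta>0$ there is $t_\delta\in(0,T)$ with the following property.
If $s\in[t_\delta,T)$, $\xi\in\R$ and
\[
 |b(x,s)|\ge m(s)\qquad\text{for } |x-\xi|\le\delta,
\]
then for all $t\in[s,T)$ we have $b(\xi,t)\,b(\xi,s)>0$ and $|z(\xi,t)|<R$, where $R$ depends only on $M$ and $T-s$.
\end{lem}

\begin{proof}
Write $m=m(s)$, $K=M/(T-s)$ and $R=2K^2/m$.
Since $\delta(T-s)^{-1/2}$ grows faster than $(T-s)^{-1/4}$, we can choose $t_\delta$ so that
\begin{equation}\label{tdelta}
 \epsilon\cosh\frac{\delta}{\sqrt{T-s}}\ge2+\frac{2K}{m}\qquad\text{for all } s\in[t_\delta,T).
\end{equation}
We may assume that $b(\cdot,s)$ is positive on $[\xi-\delta,\xi+\delta]$.
By \eqref{id}, the function $u=b-|z|^2/R$ satisfies $\LL u\ge0$.
Since $|z(\cdot,s)|\le K$, we have $u(x,s)\ge m/2$ for $|x-\xi|\le\delta$, and $u(x,s)\ge-K-m/2$ for all $x$.
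Together with \eqref{tdelta}, this gives
\[
 u(x,s)\ge\frac m2\Bigl(1-\epsilon\cosh\frac{x-\xi}{\sqrt{T-s}}\Bigr)=\lambda\phi(x,s)
 \qquad\text{for all } x\in\R,
\]
where $\lambda=\frac m2(T-s)^{-M-1}$.
As $\phi$ is bounded from above, Lemma \ref{lemB} and the maximum principle yield
$u\ge\lambda\phi$ on $\R\times[s,T)$.
But $\phi(\xi,t)>0$, so at every point $(\xi,t)$ with $s\le t<T$ we have
\[
 |z|^2<Rb\le R|z|.
\]
Both assertions follow.
\end{proof}

\section{A local condition for boundedness}

\begin{proof}[Proof of Theorem \ref{thmL}]
We may assume that $b>0$ on $[x_0-3\delta,x_0+3\delta]\times[t_0,T)$ for some $\delta>0$ and $t_0\in(0,T)$.
Let $\omega=\pi/(6\delta)$ and $h=e^{-\omega^2t}\cos\omega(x-x_0)$.
On this rectangle $h$ is a nonnegative solution of the heat equation, and it vanishes on the lateral sides.
Choose $c>0$ such that $b\ge c\theta h$ at $t=t_0$.
By \eqref{heat} and the maximum principle, $b\ge c\theta h$ on the whole rectangle.
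Hence, for all $s$ close to $T$,
\[
 b(x,s)\ge\frac c2e^{-\omega^2T}\theta(s)\ge m(s)\qquad\text{for } |x-x_0|\le2\delta.
\]
Fix one such $s\ge t_\delta$ and apply Lemma \ref{lemK} to each $\xi\in[x_0-\delta,x_0+\delta]$.
We obtain $|z|<R$ on $[x_0-\delta,x_0+\delta]\times[s,T)$.
\end{proof}

\section{Location of the blow-up point}

To apply Lemma \ref{lemK} on both sides of the zero of $b$, we need the following lower bound.

\begin{pro}\label{pro}
Assume that $b_0(x)<0$ for $x<0$ and $b_0(x)>0$ for $x>0$.
\begin{enumerate}
\item[\rm(i)] For each $t\in[0,T)$ there is $\gamma(t)\in\R$ such that
$b(x,t)<0$ for $x<\gamma(t)$ and $b(x,t)>0$ for $x>\gamma(t)$.
\item[\rm(ii)] Given $\delta>0$, for all $t$ sufficiently close to $T$ we have
\[
 |b(x,t)|\ge m(t)\qquad\text{whenever } \delta\le|x-\gamma(t)|\le3\delta.
\]
\end{enumerate}
\end{pro}

\subsection{Proof of Proposition \ref{pro}}

Let $p$ and $n$ solve $\LL p=\LL n=0$ with initial values $\max(b_0,0)$ and $\max(-b_0,0)$,
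in the class of functions bounded on $\R\times[0,T']$ for every $T'<T$. Then $b=p-n$.
Let $P$ and $N$ be the solutions of the heat equation with the same initial values,
given by convolution with $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$.
By \eqref{heat} and the maximum principle,
\begin{equation}\label{pn}
 \theta P\le p\le P/\theta,\qquad \theta N\le n\le N/\theta.
\end{equation}
In particular $p,n>0$ for $t>0$.
Below, $c$ and $C$ denote positive constants independent of $x$, $y$ and $t$.

\medskip\noindent
{\it Step 1: the determinant.}
On the half-plane $x\le y$ define
\[
 D(x,y,t)=n(x,t)p(y,t)-p(x,t)n(y,t),\qquad
 E(x,y,t)=N(x,t)P(y,t)-P(x,t)N(y,t).
\]
Inserting the convolutions, we find
\begin{equation}\label{E}
 E=\int_{-\infty}^0\int_0^\infty G(x-\alpha,t)\,G(y-\beta,t)
 \Bigl(1-e^{-(y-x)(\beta-\alpha)/2t}\Bigr)|b_0(\alpha)|\,b_0(\beta)\,d\beta\,d\alpha,
\end{equation}
so $E>0$ for $x<y$ and $t>0$.
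The functions $D$ and $E$ vanish on the line $x=y$, agree at $t=0$, and satisfy
\[
 D_t=D_{xx}+D_{yy}+\bigl(2a(x,t)+2a(y,t)\bigr)D,\qquad E_t=E_{xx}+E_{yy}.
\]
Since $2a(x,t)+2a(y,t)\ge2\theta'/\theta$, the function $\theta^2E$ is a subsolution of the equation for $D$.
The maximum principle gives
\begin{equation}\label{D}
 D\ge\theta^2E>0\qquad\text{for } x<y,\ 0<t<T.
\end{equation}
In particular, $p/n$ is strictly increasing in $x$ for each $t\in(0,T)$.

\medskip\noindent
{\it Step 2: the zero.}
Let $x\ge0$ and $0<t<T$.
Keeping only $\beta\in[1,2]$ in the first integral below, we get
\begin{align*}
 \frac{P(x,t)}{G(x,t)}&=\int_0^\infty e^{(2x\beta-\beta^2)/4t}\,b_0(\beta)\,d\beta\ge c\,e^{x/2T-1/t},\\
 \frac{N(x,t)}{G(x,t)}&=\int_{-\infty}^0 e^{(2x\alpha-\alpha^2)/4t}\,|b_0(\alpha)|\,d\alpha\le C.
\end{align*}
For $x\le0$ the roles of $P$ and $N$ are exchanged. Hence, by \eqref{pn},
\[
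 \frac pn\ge c\,\theta^2e^{|x|/2T-1/t}\quad\text{for } x\ge0,\qquad
 \frac np\ge c\,\theta^2e^{|x|/2T-1/t}\quad\text{for } x\le0.
\]
Thus $p/n$ increases strictly from $0$ to $\infty$, and equals $1$ at exactly one point $\gamma(t)$.
With $\gamma(0)=0$, this proves (i).
Taking $x=\gamma(t)$ in the last display, we also obtain
\begin{equation}\label{gamma}
 |\gamma(t)|\le C\bigl(1+|\log\theta(t)|\bigr)\qquad\text{for } T/2\le t<T.
\end{equation}

\medskip\noindent
{\it Step 3: the lower bound.}
Let $T/2\le t<T$. The constants may now depend on $\delta$.
Keeping only $\alpha\in[-2,-1]$ and $\beta\in[1,2]$ in \eqref{E}, we see that
\begin{equation}\label{Elow}
 E(x,y,t)\ge c\,e^{-(x^2+y^2)/T}\qquad\text{for } y-x\ge\delta.
\end{equation}
Write $\gamma=\gamma(t)$ and let $\delta\le|x-\gamma|\le3\delta$.
Since $p(\gamma,t)=n(\gamma,t)$,
\[
 p(\gamma,t)\,|b(x,t)|=
 \begin{cases}
 D(\gamma,x,t)&\text{if } x>\gamma,\\
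 D(x,\gamma,t)&\text{if } x<\gamma.
 \end{cases}
\]
Moreover $p\le\|b_0\|_\infty/\theta$ by \eqref{pn}.
Therefore \eqref{D}, \eqref{Elow} and \eqref{gamma} give
\[
 |b(x,t)|\ge c\,\theta^3e^{-(x^2+\gamma^2)/T}\ge\exp\Bigl(-C\bigl(1+|\log\theta(t)|\bigr)^2\Bigr).
\]
As $|\log\theta(t)|=M\log\frac{T}{T-t}$, the right-hand side exceeds $m(t)$ for $t$ close to $T$.
This proves (ii).
\qed

\subsection{Proof of Theorem \ref{thmM}}

If $b_0$ does not change sign, the strong maximum principle shows that $b$ has a strict sign on $\R\times(0,T)$,
and Theorem \ref{thmL} excludes every blow-up point.

Suppose that $b_0$ changes sign.
After a translation, and after replacing $z$ by $\bar z$ if necessary, Proposition \ref{pro} applies.
By part (i), $\gamma(t)$ is the only zero of $b(\cdot,t)$.
For $t_0\in[0,T)$ and $r>0$, the inequalities $b(\gamma(t_0)-r,t)<0<b(\gamma(t_0)+r,t)$
hold at $t=t_0$ and hence for $t$ near $t_0$. So $\gamma$ is continuous on $[0,T)$.

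Given $\delta>0$, choose $s\in[t_\delta,T)$ so close to $T$ that part (ii) holds at time $s$.
Then Lemma \ref{lemK} applies at both points $\xi=\gamma(s)\pm2\delta$, and gives
\[
 b(\gamma(s)-2\delta,t)<0<b(\gamma(s)+2\delta,t)\qquad\text{for all } t\in[s,T).
\]
Hence $|\gamma(t)-\gamma(s)|<2\delta$ for all $t\in[s,T)$.
By Cauchy's criterion, $\gamma(t)$ has a finite limit $\gamma(T)$ as $t\to T$.

Finally, if $x_0\ne\gamma(T)$, then $b$ has a strict sign near $(x_0,T)$ by part (i).
By Theorem \ref{thmL}, $x_0$ is not a blow-up point.
\qed

\subsection{Two remarks}

The following remarks are not needed for the proofs above.

\begin{rem}\label{remE}
Blow-up at space infinity for \eqref{eq} was found in \cite{Guo}.
It can occur under the hypotheses of Theorem \ref{thmM}, with $\gamma(T)$ not a blow-up point.
Take $z_0=x/(x-i)$, for which $b_0=x/(1+x^2)$ and $a_0=|z_0|^2<1$.
Duhamel's formula gives $|z|\le1/(1-t)$ for $t<1$.
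Since $z_0\to1$ as $|x|\to\infty$, compactness of translates and uniqueness give $z(x,t)\to1/(1-t)$ as $|x|\to\infty$.
So $T=1$ and \eqref{typeI} holds.
As $\LL a=-|z|^2$, the function $v=a-(1-t)|z|^2$ satisfies
\[
 v(\cdot,0)=0,\qquad \LL v=2(1-t)|z_x|^2\ge0.
\]
Because $z_0$ is not constant, the strong maximum principle gives $0<v\le|z|$ for $0<t<1$.
When $b$ is positive, the proofs of Lemma \ref{lemK} and Theorem \ref{thmL}
use only the inequalities $\LL b\ge0$ and $|b|\le|z|$.
They therefore apply to $v$ in place of $b$, and show that the blow-up set is empty.
\end{rem}

\begin{rem}
Larger determinants show that {\it if \eqref{typeI} holds and $b_0$ has exactly $k$ zeros,
then there are at most $k$ blow-up points}.
Let $J_0<\dots<J_k$ be the components of $\{b_0\ne0\}$.
Let $p_l$ and $P_l$ solve $\LL p_l=0$ and the heat equation, respectively, with initial value $|b_0|\mathbf 1_{J_l}$.
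Then $b=\sum_l\pm p_l$ and $0\le p_l\le C/\theta$.
On the cone $y_0<\dots<y_k$ put $D=\det(p_l(y_j,t))$ and $E=\det(P_l(y_j,t))$.
The heat kernel is strictly totally positive \cite{Karlin}, that is,
$\det(G(y_j-\beta_l,t))>0$ whenever $y_0<\dots<y_k$ and $\beta_0<\dots<\beta_k$.
Hence $E>0$ for $t>0$, and the comparison in Step 1 gives $D\ge\theta^{k+1}E$.
Replacing the column $p_0$ by $b$ does not change $|D|$, so
\[
 \max_j|b(y_j,t)|\ge c\,\theta^{2k+1}E(y_0,\dots,y_k,t).
\]
Now take any $\xi_0<\dots<\xi_k$, and $\delta>0$ such that the intervals $I_j=[\xi_j-2\delta,\xi_j+2\delta]$ are disjoint.
The function $E$ has a positive minimum on $I_0\times\dots\times I_k\times[T/2,T]$.
Fix $s$ close to $T$ and let $y_j$ minimize $|b(\cdot,s)|$ over $I_j$.
We find that $|b(\cdot,s)|\ge m(s)$ on one of the intervals $I_j$.
By Lemma \ref{lemK}, applied to each $\xi\in[\xi_j-\delta,\xi_j+\delta]$, this $\xi_j$ is not a blow-up point.
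\end{rem}

\end{document}
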